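\documentclass{amsart}

\usepackage{amsmath, amssymb, slashed, a4wide, tikz-cd, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\D}{\slashed{D}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ob}{\nabla^{\mathrm{Ob}}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[Hidden $\Sp(1)$-symmetry and balanced HKT manifolds]{Hidden $\Sp(1)$-Symmetry Characterizes Compact Balanced HKT Manifolds}
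\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Yau found an $\Sp(1)$-symmetry of the twistor family of Dirac Laplacians of a prequantum bundle over a hyperK\"ahler manifold. We determine all compact hyperHermitian manifolds with such a symmetry. On a balanced HKT manifold, a canonical symmetry intertwines the Dirac operators themselves, for every unitary connection. Conversely, a compact hyperHermitian manifold is balanced HKT as soon as the Dirac Laplacians of one unitary connection are gauge equivalent over an open subset of the twistor sphere. We also solve the same problem for half-forms and for $(p,*)$-forms, which gives characterizations of HKT metrics and of hyperK\"ahler metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a connected hyperHermitian manifold of real dimension $4n>0$. Its complex structures $J_\zeta$ are indexed by the unit imaginary quaternions $\zeta\in\Sph$, which $\Sp(1)$ permutes by $\eta\cdot\zeta=\eta\zeta\eta^{-1}$. We write $I,J,K$ for $J_{\mathbf i},J_{\mathbf j},J_{\mathbf k}$. A Hermitian vector bundle $E$ with a connection gives a family of Dirac operators
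\begin{equation}\label{eq:dirac}
\D_{J_\zeta}=\sqrt2\,\big(\dbar_{J_\zeta}+\dbar_{J_\zeta}^*\big),
\end{equation}
where $\dbar_{J_\zeta}:\Omega^{p,q}_{J_\zeta}(X,E)\to\Omega^{p,q+1}_{J_\zeta}(X,E)$ is a component of the exterior covariant derivative. Suppose that $X$ is hyperK\"ahler and the connection is unitary. Verbitsky \cite{Ver1996} proved that the Laplacians $\D^2_{J_\zeta}$ on $\Omega^{0,*}_{J_\zeta}(X,E)$ are intertwined by $\Sp(1)$ when $E$ is hyperholomorphic. Leung-Yau \cite[Theorem 1.1]{LeuYau2024} found a different, hidden, $\Sp(1)$-symmetry of these Laplacians when $\tfrac{\ii}{2\pi}F_E=\omega_J\Id_E$. For an arbitrary unitary connection they intertwined the two operators $\D_J$ and $\D_{-J}$ \cite[Theorem 3.10]{LeuYau2024}.

In this paper we find the exact condition for the hidden symmetry to exist. Recall that $X$ is \emph{HKT} (hyperK\"ahler with torsion) if the Bismut connections of the Hermitian structures $(g,J_\zeta)$ all coincide \cite{GraPoo2000, HowPap1996}, and \emph{balanced} if their common Lee form $\theta$ vanishes. HyperK\"ahler manifolds are balanced HKT. So are nilmanifolds with an abelian hypercomplex structure and an invariant hyperHermitian metric \cite{BarDotVer2009}, and these are not K\"ahler unless they are tori.

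We call two operators \emph{gauge equivalent} if they are conjugate by a smooth isomorphism of complex vector bundles covering $\Id_X$. An \emph{$\Sp(1)$-action on a family} $\{S_\zeta\}_{\zeta\in\Sph}$ of bundles over $X$ consists of such isomorphisms $\chi_\zeta(\eta):S_\zeta\to S_{\eta\cdot\zeta}$, smooth in $(\eta,\zeta)$, with
\begin{equation}\label{eq:action}
\chi_{\eta\cdot\zeta}(\eta')\,\chi_\zeta(\eta)=\chi_\zeta(\eta'\eta).
\end{equation}
The maps of Leung-Yau are also constructed separately for each $\zeta$, and their theorem has to be read in this sense (see Remark \ref{rem:family}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a connected hyperHermitian manifold and $E$ be a nonzero Hermitian vector bundle over $X$ with an arbitrary unitary connection.
\begin{enumerate}
\item If $X$ is balanced HKT, then the unitary $\Sp(1)$-action $\chi$ of Definition \ref{def:chi} makes the following diagram commute for all $\eta\in\Sp(1)$ and $\zeta\in\Sph$:
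\begin{equation*}
\begin{tikzcd}[column sep=large]
\Omega^{0,*}_{J_\zeta}(X,E) \ar[d, "\chi_\zeta(\eta)"'] \ar[r, "\D_{J_\zeta}"] & \Omega^{0,*}_{J_\zeta}(X,E) \ar[d, "\chi_\zeta(\eta)"]\\
\Omega^{0,*}_{J_{\eta\cdot\zeta}}(X,E) \ar[r, "\D_{J_{\eta\cdot\zeta}}"'] & \Omega^{0,*}_{J_{\eta\cdot\zeta}}(X,E)
\end{tikzcd}
\end{equation*}
\item Conversely, suppose that $X$ is compact and that the Laplacians $\D^2_{J_\zeta}$ on $\Omega^{0,*}_{J_\zeta}(X,E)$ are pairwise gauge equivalent for $\zeta$ in some nonempty open subset of $\Sph$. Then $X$ is balanced HKT.
\end{enumerate}
\end{theorem}

Part (1) removes the curvature hypothesis of Leung-Yau, weakens their hypothesis on the metric, and replaces $\D^2_{J_\zeta}$ by $\D_{J_\zeta}$. Part (2) shows that there are no further compact hyperHermitian examples. The equivalences in (2) need not be unitary, preserve a grading, commute with Clifford multiplication, or depend continuously on $\zeta$.

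Part (1) is close to known facts. On a K\"ahler manifold, \eqref{eq:dirac} is a twisted spin Dirac operator \cite{Hit1974}. Gerasimov-Kotov \cite{GerKot2000} used, for hyperholomorphic bundles, that the resulting spinor bundle of a hyperK\"ahler manifold does not depend on $\zeta$. The extension to metrics with torsion rests on formulas of Bismut \cite{Bis1989}. In related work, Verbitsky \cite{Ver2002} constructed a Lefschetz action on the half-form valued Dolbeault complex of an HKT manifold, and Gentili-Tardini \cite{GenTar2022} compared several Laplacians of a fixed complex structure on compact balanced HKT manifolds.

Our main contribution is part (2), for which we know of no earlier version. We encode the Laplacians in a sphere of connections on a single bundle and complexify this sphere to a quadric. Along each line in the quadric, compactness of $X$ forces parallel transport to be polynomial of bounded degree. This step is modelled on Uhlenbeck's proof that harmonic two-spheres in unitary groups have finite uniton number \cite{Uhl1989}. It shows that the tensor obstructing the HKT condition is nilpotent, and the symmetries of this tensor then force it to vanish.

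The method also treats other coefficients. Let $\mathsf K^{1/2}$ be the half-form bundle (see Subsection \ref{sub:obata}).

\begin{theorem}\label{thm:table}
Let $X$ and $E$ be as in Theorem \ref{thm:main}, and consider any row of the following table.
\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{|l|l|}
\hline
Domain of $\D_{J_\zeta}$ & Condition on $X$\\
\hline
$\Omega^{0,*}_{J_\zeta}(X,E\otimes\mathsf K^{1/2})$ & HKT\\
\hline
$\Omega^{p,*}_{J_\zeta}(X,E)$ with $p=0$ or $p=2n$ & balanced HKT\\
\hline
$\Omega^{p,*}_{J_\zeta}(X,E)$ with $p$ fixed, $0<p<2n$, and $n\geq2$ & hyperK\"ahler\\
\hline
$\Omega^{1,*}_{J_\zeta}(X,E)$ with $n=1$ & no condition\\
\hline
\end{tabular}
\end{center}
If the condition holds, then $\chi$ intertwines the operators $\D_{J_\zeta}$ on these domains. If $X$ is compact and the operators $\D^2_{J_\zeta}$ on these domains are pairwise gauge equivalent for $\zeta$ in a nonempty open subset of $\Sph$, then the condition holds.
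\end{theorem}

We next describe how the kernels vary with $\zeta$. Let $\D^+_{J_\zeta}$ and $\D^-_{J_\zeta}$ be the restrictions of $\D_{J_\zeta}$ to the even and odd parts of $\Omega^{0,*}_{J_\zeta}(X,E)$. Let $\mathcal L\to\Sph$ be the Hopf line bundle, whose fibre at $\zeta\in\mathfrak{su}(2)$ is the $\ii$-eigenline of $\zeta$ in $\CC^2$.

\begin{corollary}\label{cor:kernel}
Let $X$ be compact and balanced HKT, and let $E$ be as in Theorem \ref{thm:main}. The spaces $\ker\D^\pm_{J_\zeta}$ form $\Sp(1)$-equivariant vector bundles over $\Sph$, isomorphic to $(\ker\D_J^\pm)\otimes\mathcal L^{\otimes n}$.

If $X$ is hyperK\"ahler, $(X,J)$ is projective, and $E$ is a nef and big line bundle on $(X,J)$ with the Chern connection of any Hermitian metric, then $\ker\D^-_{J_\zeta}=0$ for all $\zeta\in\Sph$.
\end{corollary}

\subsection{Morphism spaces between space-filling branes}
\quad\par
Let $X$ be compact and hyperK\"ahler, with a canonical coisotropic brane $\mathcal B_{\mathrm{cc}}$ whose Chan-Paton bundle is $L$. Let $\mathcal B_0$ be a space-filling (A, B, A)-brane with Chan-Paton bundle $L_0$. Definition 4.2 in \cite{LeuYau2024} takes the morphism spaces from $\mathcal B_0$ to $\mathcal B_{\mathrm{cc}}$ to be the indices of the operators $\D_{J_\zeta}$ for $E=\operatorname{Hom}(L_0,L)$. The expected $\Sp(1)$-symmetry of these spaces is obtained there for $\mathcal B_0=\mathcal B_{\mathrm{cc}}$ and $\mathcal B_0=\overline{\mathcal B}_{\mathrm{cc}}$. Corollary \ref{cor:kernel} gives it for every such $\mathcal B_0$. It also shows that a nonzero bundle of kernels is topologically nontrivial, although its projectivization is canonically trivial. Equivariant bundles over $\Sph$ appear as well in the quantization scheme of Andersen-Malus\`a-Rembado \cite{AndMalRem2024}, where the symmetry comes from isometries of $X$.

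\medskip
Section \ref{sec:conn} computes the twistor family of Bismut connections and defines $\chi$. Section \ref{sec:dirac} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:kernel}. In Section \ref{sec:other} we prove Theorem \ref{thm:table} and show by examples that our hypotheses are needed.

\section{Connections and Clifford Actions on a HyperHermitian Manifold}
\label{sec:conn}

We use two classical connections on $TX$. The \emph{Obata connection} $\Ob$ is the unique torsion-free connection preserving all $J_\zeta$ \cite{Oba1956}. The \emph{Bismut connection} $\nabla^\zeta$ is the unique connection preserving $g$ and $J_\zeta$ whose torsion $T$ defines a $3$-form $H_\zeta(u,v,w)=g(T(u,v),w)$. This form has type $(2,1)+(1,2)$, and
\begin{equation}\label{eq:bismut}
g(\nabla^\zeta_uv,w)=g(\nabla^g_uv,w)+\tfrac12H_\zeta(u,v,w),
\end{equation}
where $\nabla^g$ is the Levi-Civita connection \cite{Bis1989, Gau1997}. Note that $\nabla^{-\zeta}=\nabla^\zeta$.

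All tensors, including $g$, are extended complex multilinearly. We put $\omega_\zeta=g(J_\zeta\cdot,\cdot)$. When $\zeta$ is fixed, $(z_k)$ denotes a local unitary frame of $T^{1,0}_{J_\zeta}X$, and $(z^k,\bar z^k)$ the coframe dual to $(z_k,\bar z_k)$. The Lee form of $(g,J_\zeta)$ is
\[
\theta(u)=-\ii\sum_kd\omega_\zeta(z_k,\bar z_k,u).
\]
Equivalently, $d\omega_\zeta^{2n-1}=\theta\wedge\omega_\zeta^{2n-1}$.

\subsection{The tensors defined by the Obata connection}
\label{sub:obata}
\quad\par
We use Salamon's description of the tangent bundle \cite{Sal1982}. The $\Sp(n)$-structure of $X$ gives
\[
TX_\CC=V\otimes\CC^2,
\]
where $V$ is associated to the standard representation $\CC^{2n}$, and $\mathbb H\otimes_{\mathbb R}\CC=\End(\CC^2)$ acts on the second factor. We write $J_\xi$ for the action of $\xi\in\End(\CC^2)$, and $e\lambda$ for $e\otimes\lambda$. The bundle $V$ has a complex symplectic form $\varepsilon$ and an antilinear map $e\mapsto\bar e$ with
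\[
\bar{\bar e}=-e,\qquad\overline{\varepsilon(e,f)}=\varepsilon(\bar e,\bar f),
\]
and its Hermitian metric is $\varepsilon(e,\bar f)$. The space $\CC^2$ has the same structures, with symplectic form $\det$. They are related to $TX$ by
\[
g(e\lambda,f\mu)=\varepsilon(e,f)\det(\lambda,\mu),\qquad\overline{e\lambda}=\bar e\bar\lambda.
\]
A unit vector $\lambda\in\CC^2$ \emph{lies over} $\zeta\in\Sph$ if $\zeta\lambda=\ii\lambda$. In that case $\bar\lambda$ lies over $-\zeta$, and
\[
T^{1,0}_{J_\zeta}X=V\lambda,\qquad T^{0,1}_{J_\zeta}X=V\bar\lambda,\qquad g(e\lambda,f\bar\lambda)=\varepsilon(e,f).
\]
Every unit vector lies over some $\zeta$. Endomorphisms and connections of $TX_\CC$ which commute with all $J_\zeta$ come from $V$, and we regard them as living on $V$. In particular, their traces are taken on $V$.

Define $g$-symmetric endomorphisms $A_u$ and a connection $\nabla^0$ by
\[
(\Ob_ug)(v,w)=-2g(A_uv,w),\qquad\nabla^0=\Ob-A.
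\]
Each $A_u$ commutes with all $J_\zeta$, so $\nabla^0$ preserves $g$, all $J_\zeta$, and $\varepsilon$. The manifold $X$ is hyperK\"ahler exactly when $A=0$. Since $A_u$ is $g$-symmetric,
\[
a_\lambda(e;f,h):=\varepsilon(A_{e\lambda}f,h)
\]
is skew in $f,h$.

\begin{definition}
The $\End(V)$-valued $1$-forms $B$ and $C$ are given, for all $\lambda\in\CC^2$, by
\begin{align*}
\varepsilon(B_{e\lambda}f,h)&=a_\lambda(e;f,h)+a_\lambda(f;h,e)+a_\lambda(h;e,f),\\
\varepsilon(C_{e\lambda}f,h)&=a_\lambda(f;h,e)+a_\lambda(h;f,e).
\end{align*}
\end{definition}

The first expression is totally skew in $e,f,h$, and the second is symmetric in $f,h$. Hence $B_u$ is self-adjoint and $C_u$ is skew-adjoint with respect to $\varepsilon$, and $\tr C_u=0$. Adding the two expressions gives
\begin{equation}\label{eq:BC}
(B+C)_{e\lambda}f=A_{e\lambda}f-2A_{f\lambda}e.
\end{equation}
As $A$ is real, $\overline{a_\lambda(e;f,h)}=a_{\bar\lambda}(\bar e;\bar f,\bar h)$, so $\overline{B_uf}=B_{\bar u}\bar f$. Together with $\varepsilon$-self-adjointness, this determines the Hermitian adjoint of $B_u$, and likewise that of $A_u$:
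\begin{equation}\label{eq:adjoint}
A_u^*=A_{\bar u},\qquad B_u^*=B_{\bar u}.
\end{equation}

A vector $\lambda$ over $\zeta$ identifies $\bigwedge^pV^*$ with the bundle of $(p,0)$-forms of $J_\zeta$. Since $\Ob$ is torsion-free and preserves $J_\zeta$, its $(0,1)$-part is the holomorphic structure of this bundle. The section $\varepsilon^n$ of $\bigwedge^{2n}V^*$ has constant length, and $\Ob\varepsilon^n=-\tr A\otimes\varepsilon^n$. We define $\mathsf K^{1/2}$ to be the trivial Hermitian line bundle with the connection $d-\frac12\tr A$. For every $\zeta$, the $(0,1)$-part of this connection makes it a holomorphic square root of the canonical bundle of $(X,J_\zeta)$, as in \cite{Ver2002}.

\subsection{The twistor family of Bismut connections}
\quad\par
When the Bismut connections are moved to $V$, they depend on $\zeta$ in an affine linear way. For HKT metrics, a comparison of the Obata and Bismut connections can be found in \cite{IvaPet2010}; we need the general case.

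\begin{proposition}\label{prop:bismut}
Let $\lambda$ lie over $\zeta$. Under the isomorphism $V\cong V\lambda=T^{1,0}_{J_\zeta}X$,
\begin{equation}\label{eq:family}
\nabla^\zeta_u=\nabla^0_u+C_u-\ii B_{J_\zeta u}.
\end{equation}
The Lee form is $\theta=-\tr A-\tr B$, and so is independent of $\zeta$. Moreover, $X$ is HKT if and only if $B=0$.
\end{proposition}

\begin{proof}
Let $x,y,z$ be vector fields of type $(1,0)$. Computing $d\omega_\zeta$ with $\nabla^\zeta$ and with $\Ob$ gives
\[
d\omega_\zeta(u,v,w)=-\sum_{\mathrm{cyc}}H_\zeta(u,v,J_\zeta w)=-2\sum_{\mathrm{cyc}}g(A_uJ_\zeta v,w).
\]
We evaluate on $(x,y,\bar z)$ and use $g(A_{\bar z}x,y)=0$. The result is
\begin{equation}\label{eq:H}
H_\zeta(x,y,\bar z)=\ii\,d\omega_\zeta(x,y,\bar z)=2g(A_xy-A_yx,\bar z).
\end{equation}
The Koszul formula reads $g(\nabla^g_uv,w)=g(\nabla^0_uv,w)-g(A_vu,w)+g(A_wu,v)$. Together with \eqref{eq:bismut} and \eqref{eq:H}, it yields
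\[
\nabla^\zeta_xy=\nabla^0_xy+A_xy-2A_yx.
\]
By \eqref{eq:BC}, this is \eqref{eq:family} for $u\in V\lambda$.

Now let $u\in V\bar\lambda$. The same computation for $-\zeta$ shows that $\nabla^\zeta_u-\nabla^0_u$ acts on $V\bar\lambda$ as $B_u+C_u$. Both connections are metric, and $g$ pairs $V\lambda$ with $V\bar\lambda$ by $\varepsilon$. So their difference acts on $V\lambda$ as minus the $\varepsilon$-adjoint of $B_u+C_u$, which is $C_u-B_u$. This proves \eqref{eq:family}.

Let $t(x)$ be the trace of $y\mapsto A_yx$ on $V\lambda$. By \eqref{eq:H},
\begin{equation}\label{eq:lee}
\theta(x)=-\sum_kH_\zeta(x,z_k,\bar z_k)=-2\tr A_x+2t(x).
\end{equation}
By \eqref{eq:BC}, $\tr B_x=\tr A_x-2t(x)$. Thus the real $1$-forms $\theta$ and $-\tr A-\tr B$ agree on $V\lambda$, and hence everywhere.

If $B=0$, then $\nabla^\zeta$ equals $\nabla^0+C$ on both $V\lambda$ and $V\bar\lambda$, so it is independent of $\zeta$. Conversely, if $\nabla^\zeta$ is independent of $\zeta$, then it preserves all the complex structures and comes from one connection on $V$. Comparing \eqref{eq:family} for $\zeta$ and $-\zeta$ gives $B=0$.
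\end{proof}

\subsection{The $\Sp(1)$-action on the twistor family of Clifford modules}
\quad\par
Let $E$ be a Hermitian vector bundle. For $\zeta\in\Sph$, the formulas
\[
c_\zeta(\bar z^k)=\sqrt2\,\bar z^k\wedge,\qquad c_\zeta(z^k)=-\sqrt2\,\iota_{\bar z_k}
\]
define a Clifford action on $\bigwedge T^*X_\CC\otimes E$, with $c_\zeta(\alpha)^2=-g(\alpha,\alpha)$. It preserves forms of type $(p,*)$ for each $p$. We extend $c_\zeta$ to forms of higher degree by antisymmetrization.

Let $\rho(\eta)$ be the multiplicative extension of $\alpha\mapsto\alpha\circ J_\eta^{-1}$ to $E$-valued forms. It is unitary and carries the type decomposition of $J_\zeta$ to that of $J_{\eta\cdot\zeta}$. Hence, for $1$-forms $\alpha$,
\begin{equation}\label{eq:rho}
\rho(\eta)c_\zeta(\alpha)\rho(\eta)^{-1}=c_{\eta\cdot\zeta}(\rho(\eta)\alpha).
\end{equation}
As $\Sp(1)$ is simply connected, $\rho:\Sp(1)\to\operatorname{SO}(T_x^*X)$ lifts uniquely to $\operatorname{Spin}(T_x^*X)$ at each point $x$. Composing the lift with $c_\zeta$ gives a unitary representation $\sigma_\zeta$ by even operators, with
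\begin{equation}\label{eq:sigma}
\sigma_\zeta(\exp t\xi)=\exp\big(\tfrac t2c_\zeta(\omega_\xi)\big),\qquad\sigma_\zeta(\eta)c_\zeta(\alpha)\sigma_\zeta(\eta)^{-1}=c_\zeta(\rho(\eta)\alpha)
\end{equation}
for $\xi\in\Sph$ and $t\in\mathbb R$. Both kinds of action are used in \cite[Section 2]{LeuYau2024}. We combine them so that the two rotations of $\alpha$ cancel.

\begin{definition}\label{def:chi}
For $\eta\in\Sp(1)$ and $\zeta\in\Sph$, put $\chi_\zeta(\eta)=\rho(\eta)\,\sigma_\zeta(\eta)^{-1}$.
\end{definition}

\begin{proposition}\label{prop:chi}
The map $\chi_\zeta(\eta)$ is unitary and even, and it sends $\Omega^{p,*}_{J_\zeta}(X,E)$ onto $\Omega^{p,*}_{J_{\eta\cdot\zeta}}(X,E)$. These maps satisfy \eqref{eq:action}, and for every form $\beta$,
\begin{equation}\label{eq:clifford}
\chi_\zeta(\eta)\,c_\zeta(\beta)=c_{\eta\cdot\zeta}(\beta)\,\chi_\zeta(\eta).
\end{equation}
On $\Omega^{0,*}_{J_\zeta}(X,E)$, the map $\chi_\zeta(\exp t\zeta)$ is multiplication by $\exp(\ii nt)$.
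\end{proposition}

\begin{proof}
The first assertion is clear, and \eqref{eq:clifford} follows from \eqref{eq:rho} and \eqref{eq:sigma}. By \eqref{eq:clifford}, $\chi_\zeta(\eta)$ intertwines $\sigma_\zeta$ and $\sigma_{\eta\cdot\zeta}$. Therefore
\[
\chi_{\eta\cdot\zeta}(\eta')\chi_\zeta(\eta)=\rho(\eta')\chi_\zeta(\eta)\sigma_\zeta(\eta')^{-1}=\rho(\eta'\eta)\sigma_\zeta(\eta'\eta)^{-1}.
\]
On $(0,q)$-forms, $\rho(\exp t\zeta)=\exp(\ii qt)$ and $c_\zeta(\omega_\zeta)=2\ii(q-n)$. This gives the last assertion.
\end{proof}

\section{Dirac Operators on a HyperHermitian Manifold}
\label{sec:dirac}

With Theorem \ref{thm:table} in mind, we allow the connection $\nabla^E$ of the nonzero Hermitian bundle $E$ to be non-unitary in this section. Write $\nabla^E=\nabla^{E,0}+\Psi$, where $\nabla^{E,0}$ is unitary and $\Psi_u^*=\Psi_{\bar u}$.

\begin{definition}
Put $P=\Psi-\frac12\theta\Id_E$. On $S_\zeta=\bigwedge T^{*(0,1)}_{J_\zeta}X\otimes E$, define the unitary connection
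\[
\widehat\nabla^\zeta_u=(\nabla^\zeta\otimes\nabla^{E,0})_u+\ii P_{J_\zeta u}.
\]
\end{definition}

This connection satisfies $[\widehat\nabla^\zeta_u,c_\zeta(\beta)]=c_\zeta(\nabla^\zeta_u\beta)$. The next lemma is essentially due to Bismut \cite{Bis1989} (see also \cite{Gau1997}). We include a proof because the coefficient of $\theta$ matters.

\begin{lemma}\label{lem:dirac}
Let $(u_a)$ be a local orthonormal frame with dual coframe $(u^a)$. On sections of $S_\zeta$,
\begin{equation}\label{eq:formula}
\D_{J_\zeta}=\sum_ac_\zeta(u^a)\widehat\nabla^\zeta_{u_a}-\tfrac12c_\zeta(H_\zeta),
\end{equation}
and $\D^2_{J_\zeta}-(\widehat\nabla^\zeta)^*\widehat\nabla^\zeta$ has order zero. A bundle isomorphism $S_\zeta\to S_{\zeta'}$ which intertwines $\D^2_{J_\zeta}$ and $\D^2_{J_{\zeta'}}$ also intertwines $\widehat\nabla^\zeta$ and $\widehat\nabla^{\zeta'}$.
\end{lemma}

\begin{proof}
We drop $\zeta$ from $c$, $H$, $\widehat\nabla$ and $\D$, and put $\epsilon_k=\bar z^k\wedge$ and $\iota_k=\iota_{\bar z_k}$. Expressing the exterior derivative through $\nabla^\zeta$ and its torsion gives
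\[
\dbar=\sum_k\epsilon_k(\nabla^\zeta\otimes\nabla^E)_{\bar z_k}+\tfrac12\sum_{j,k,l}H(\bar z_j,\bar z_k,z_l)\,\epsilon_j\epsilon_k\iota_l.
\]
The Clifford relations give
\[
\epsilon_j\epsilon_k\iota_l=-\tfrac1{2\sqrt2}\,c(\bar z^j\wedge\bar z^k\wedge z^l)+\tfrac12\delta_{kl}\epsilon_j-\tfrac12\delta_{jl}\epsilon_k.
\]
By the conjugate of \eqref{eq:lee}, the torsion term is therefore $-\frac1{2\sqrt2}c(H^{1,2})-\frac12\sum_j\theta(\bar z_j)\epsilon_j$. Since $\ii P_{J_\zeta\bar z_k}=P_{\bar z_k}$, we obtain
\[
\sqrt2\,\dbar=\sum_kc(\bar z^k)\widehat\nabla_{\bar z_k}-\tfrac12c(H^{1,2}).
\]
The connection $\widehat\nabla$ is unitary, and $\nabla^\zeta$ defines the same divergence as $\nabla^g$ because $H$ is skew. So the formal adjoint of the right hand side is $\sum_kc(z^k)\widehat\nabla_{z_k}-\frac12c(H^{2,1})$. Adding the two proves \eqref{eq:formula}.

Let $D_0=\sum_ac(u^a)\widehat\nabla_{u_a}$, and write $\equiv$ for equality up to terms of order zero. The second covariant derivative formed with $\nabla^\zeta$ satisfies $\widehat\nabla^2_{u,v}-\widehat\nabla^2_{v,u}\equiv-\widehat\nabla_{T(u,v)}$. Also $c(u^a)c(H)+c(H)c(u^a)=-2c(\iota_{u_a}H)$. Hence
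\[
D_0^2\equiv\widehat\nabla^*\widehat\nabla-\sum_ac(\iota_{u_a}H)\widehat\nabla_{u_a},\qquad D_0c(H)+c(H)D_0\equiv-2\sum_ac(\iota_{u_a}H)\widehat\nabla_{u_a},
\]
and so $\D^2\equiv\widehat\nabla^*\widehat\nabla$. For a function $\phi$ it follows that $[\D^2,\phi]=-2\widehat\nabla_{\operatorname{grad}\phi}+d^*d\phi$. A bundle isomorphism commutes with multiplication by functions, which gives the last assertion.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main} (1)}
\quad\par

\begin{proposition}\label{prop:exist}
If $X$ is HKT and $P=0$, then $\chi_\zeta(\eta)\D_{J_\zeta}=\D_{J_{\eta\cdot\zeta}}\chi_\zeta(\eta)$ on $\Omega^{0,*}_{J_\zeta}(X,E)$.
\end{proposition}

\begin{proof}
Here $\nabla^\zeta$ and $H_\zeta$ are independent of $\zeta$, and all $\widehat\nabla^\zeta$ are restrictions of one connection on $\bigwedge T^*X_\CC\otimes E$. The tensors $g$, $J_\xi$ and $\omega_\xi$ are parallel for every $\xi\in\Sph$. Hence so are $\rho(\eta)$, $\sigma_\zeta(\eta)$ and $\chi_\zeta(\eta)$. Now apply \eqref{eq:clifford} to \eqref{eq:formula}.
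\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
We have $\Psi=0$ and $\theta=0$, so $P=0$ and Proposition \ref{prop:exist} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kernel}]
The kernels are finite dimensional by ellipticity. Choose $\lambda$ over $\mathbf j$. For $s\in\ker\D_J^\pm$ and $\eta\in\Sp(1)$, set
\[
s\otimes(\eta\lambda)^{\otimes n}\longmapsto\chi_{\mathbf j}(\eta)s\in\ker\D^\pm_{J_{\eta\cdot\mathbf j}}.
\]
Replacing $\eta$ by $\eta\exp(t\mathbf j)$ multiplies both sides by $\exp(\ii nt)$, by Proposition \ref{prop:chi}. So the map is well defined. It is smooth and equivariant, and it is bijective on fibres by Theorem \ref{thm:main} (1).

For the second assertion, Hodge theory gives $\ker\D_J^-\cong\bigoplus_{q\text{ odd}}H^q(X,E)$. The Kawamata-Viehweg theorem \cite[Theorem 4.3.1]{Laz2004} states that $H^q(X,K_X\otimes E)=0$ for $q>0$ when $E$ is a nef and big line bundle on a projective manifold. Here the canonical bundle $K_X$ is trivial, so $\ker\D_J^-=0$.
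\end{proof}

\subsection{The proof of Theorem \ref{thm:main} (2)}
\quad\par
Call a set of endomorphisms of a vector space \emph{jointly nilpotent} if, for some $N$, every product of $N$ of its members is zero. Every nonzero invariant subspace then contains a nonzero vector killed by all the members. We prove the following more general statement.

\begin{theorem}\label{thm:rigid}
Let $X$ be compact, and let $E$ be a nonzero Hermitian vector bundle with any connection. Suppose that the operators $\D^2_{J_\zeta}$ on $\Omega^{0,*}_{J_\zeta}(X,E)$ are pairwise gauge equivalent for $\zeta$ in a nonempty open set $U\subset\Sph$. Then $X$ is HKT, and $\{P_{e\lambda}:e\in V_x\}$ is jointly nilpotent for all $x\in X$ and $\lambda\in\CC^2$.
\end{theorem}

We first move all the connections to the bundle $W=\bigwedge V\otimes E$. If $\lambda$ lies over $\zeta$, the map $e\mapsto g(e\lambda,\cdot)$ induces a unitary isomorphism $W\cong S_\zeta$. By Proposition \ref{prop:bismut}, it takes $\widehat\nabla^\zeta$ to
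\begin{equation}\label{eq:W}
\nabla^{W,\zeta}_u=\nabla^W_u+\ii\,\Theta_{J_\zeta u},\qquad\Theta=\Id\otimes P-B\otimes\Id.
\end{equation}
Here $\nabla^W$ is induced by $\nabla^0+C$ and $\nabla^{E,0}$, and $B$ acts on $\bigwedge V$ by derivations. Neither $\nabla^W$ nor $\Theta$ depends on $\zeta$. So \eqref{eq:W} defines a connection $\nabla^{W,\xi}$ for every $\xi$ in
\[
Q=\{\xi\in\mathfrak{sl}(2,\CC):\xi^2=-1\}\cong\{\xi\in\CC^3:\xi_1^2+\xi_2^2+\xi_3^2=1\}.
\]
This is a smooth connected complex surface with real locus $\Sph$. In particular, a holomorphic function on $Q$ which vanishes on $U$ is identically zero.

\begin{lemma}\label{lem:quadric}
Under the hypotheses of Theorem \ref{thm:rigid}, the connections $\nabla^{W,\xi}$ for $\xi\in Q$ are pairwise gauge equivalent.
\end{lemma}

\begin{proof}
For $\xi\in U$ this is Lemma \ref{lem:dirac}. Fix $\zeta_0\in U$ and $x_0\in X$. Let $\mathcal R$ be the free unital associative $\CC$-algebra on the set of piecewise smooth loops based at $x_0$. The holonomy of $\nabla^{W,\xi}$ defines a representation $h_\xi:\mathcal R\to\End(W_{x_0})$. For each $r\in\mathcal R$, the map $\xi\mapsto h_\xi(r)$ is holomorphic, since the equation of parallel transport depends holomorphically on $\xi$.

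For $\xi\in U$, the representation $h_\xi$ is isomorphic to $h_{\zeta_0}$. By analytic continuation,
\[
\ker h_{\zeta_0}\subset\ker h_\xi\quad\text{and}\quad\tr h_\xi=\tr h_{\zeta_0}\qquad\text{for all }\xi\in Q.
\]
So all $h_\xi$ are representations of the algebra $h_{\zeta_0}(\mathcal R)$, and they have the same character. This algebra is spanned by a group of unitary operators. It is therefore closed under adjoints, and hence semisimple. Finite dimensional representations of a semisimple $\CC$-algebra are determined by their characters, so $h_\xi\cong h_{\zeta_0}$. As $X$ is connected, an isomorphism of holonomy representations extends by parallel transport to a gauge equivalence.
\end{proof}

The next lemma is the only step that uses compactness.

\begin{lemma}\label{lem:nilpotent}
Under the hypotheses of Theorem \ref{thm:rigid}, the set $\{\Theta_{e\lambda}:e\in V_x\}$ is jointly nilpotent for all $x\in X$ and $\lambda\in\CC^2$.
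\end{lemma}

\begin{proof}
We may assume that $\lambda$ is a unit vector, lying over $\zeta\in\Sph$. Define $\nu\in\mathfrak{sl}(2,\CC)$ by $\nu\lambda=0$ and $\nu\bar\lambda=\lambda$. The line $\{\zeta+s\nu:s\in\CC\}$ lies in $Q$. Put $\nabla=\nabla^{W,\zeta}$ and $\varphi_u=\ii\,\Theta_{J_\nu u}$. Then
\begin{equation}\label{eq:line}
\nabla^{W,\zeta+s\nu}=\nabla+s\varphi,\qquad\varphi_{e\lambda}=0,\qquad\varphi_{e\bar\lambda}=\ii\,\Theta_{e\lambda}.
\end{equation}

\emph{Step 1: a polynomial family of intertwiners.} Let
\[
\mathcal F_s=\{\Phi\in\Gamma(X,\End W):\nabla_u\Phi=s\,\Phi\varphi_u\text{ for all }u\}.
\]
This is the space of bundle maps with $\nabla\circ\Phi=\Phi\circ(\nabla+s\varphi)$. By Lemma \ref{lem:quadric}, each $\mathcal F_s$ contains an element which is invertible at every point of $X$. By \eqref{eq:line}, each $\mathcal F_s$ lies in
\[
\mathcal F=\{\Phi\in\Gamma(X,\End W):\nabla_u\Phi=0\text{ for all }u\in T^{1,0}_{J_\zeta}X\}.
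\]
The operator $\nabla^{1,0}$ has injective symbol and $X$ is compact, so $\dim\mathcal F<\infty$.

Thus $\mathcal F_s$ is the kernel of a finite matrix whose entries are polynomials in $s$. Choose a basis of its kernel over the field $\CC(s)$ consisting of elements of $\mathcal F[s]$. For all but finitely many $s_0\in\CC$, the values of this basis at $s_0$ form a basis of $\mathcal F_{s_0}$. Fix such an $s_0$. A suitable linear combination with constant coefficients is a polynomial $\Phi(s)\in\mathcal F[s]$ such that $\Phi(s)\in\mathcal F_s$ for all $s$, and $\Phi(s_0)$ is invertible at every point. Put
\[
N=1+\deg\Phi\cdot\operatorname{rank}W.
\]

\emph{Step 2: parallel transport has degree less than $N$.} Let $\gamma$ be a piecewise smooth path from $x$ to $y$, and let $\Pi_\gamma(s)$ be the parallel transport of $\nabla+s\varphi$ along $\gamma$. It is an entire function of $s$, and $\Phi(s)_y\Pi_\gamma(s)=\Pi_\gamma(0)\Phi(s)_x$. Multiplying by the adjugate gives
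\[
\det(\Phi(s)_y)\,\Pi_\gamma(s)=\operatorname{adj}(\Phi(s)_y)\,\Pi_\gamma(0)\,\Phi(s)_x.
\]
The determinant is a nonzero polynomial, and the right hand side is a polynomial of degree less than $N$. An entire rational function is a polynomial. So $\Pi_\gamma(s)$ is a polynomial of degree less than $N$, for every path $\gamma$.

\emph{Step 3: short paths.} Choose coordinates centred at $x$ and a trivialization of $W$ near $x$. Let $v_1,\dots,v_N\in T_xX$ and $t_1,\dots,t_N\in\mathbb R$. For small $\delta>0$, let $\gamma_\delta$ be the polygonal path starting at $x$ with successive edges $\delta t_1v_1,\dots,\delta t_Nv_N$. Parametrize each edge by $[0,1]$. For fixed $s$, the transport equation of $\nabla+(s/\delta)\varphi$ on the $k$-th edge is $\dot w=(-st_k\varphi_{v_k}+O(\delta))w$. Therefore
\[
\lim_{\delta\to0}\Pi_{\gamma_\delta}(s/\delta)=\exp(-st_N\varphi_{v_N})\cdots\exp(-st_1\varphi_{v_1}).
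\]
A pointwise limit of polynomials of degree less than $N$ is again such a polynomial. So the coefficient of $s^N$ on the right vanishes for all $t_1,\dots,t_N$. Extracting from it the coefficient of $t_1\cdots t_N$ gives $\varphi_{v_N}\cdots\varphi_{v_1}=0$. By multilinearity this also holds for complex vectors $v_k$, and \eqref{eq:line} finishes the proof.
\end{proof}

It remains to pass from nilpotency to vanishing. The argument is an elementary instance of the Kempf-Ness principle that the null cone meets the zero set of the moment map only at the origin \cite{KemNes1979}.

\begin{lemma}\label{lem:algebra}
Let $x\in X$. If $\{B_{e\lambda}:e\in V_x\}$ is jointly nilpotent on $V_x$ for every $\lambda\in\CC^2$, then $B$ vanishes at $x$.
\end{lemma}

\begin{proof}
We have $\tr(B_{e\lambda}B_{f\lambda})=0$ for all $e,f,\lambda$. Polarizing in $\lambda$ gives
\[
\tr(B_{e\lambda}B_{f\mu})+\tr(B_{e\mu}B_{f\lambda})=0.
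\]
Take $f=\bar e$ and $\mu=\bar\lambda$. By \eqref{eq:adjoint}, $B_{\bar e\bar\lambda}=B_{e\lambda}^*$ and $B_{e\bar\lambda}=-B_{\bar e\lambda}^*$. So the Hilbert-Schmidt norms satisfy
\[
\|B_{e\lambda}\|=\|B_{\bar e\lambda}\|.
\]
Fix $\lambda$ and put $Z=\{e\in V_x:B_{e\lambda}=0\}$. By the last identity, $Z$ is stable under $e\mapsto\bar e$. Hence its Hermitian orthogonal complement $Z^\perp$ is also its $\varepsilon$-orthogonal. Since $\varepsilon(B_{e\lambda}f,h)$ is totally skew, it vanishes for $h\in Z$. So every $B_{e\lambda}$ has image in $Z^\perp$.

If $Z^\perp\neq0$, joint nilpotency gives a nonzero $f\in Z^\perp$ with $B_{e\lambda}f=0$ for all $e$. Then $B_{f\lambda}e=-B_{e\lambda}f=0$ for all $e$, so $f\in Z$. This is a contradiction, and thus $Z=V_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Fix $x$ and $\lambda$. On $\bigwedge^0V_x\otimes E_x$ we have $\Theta_{e\lambda}=P_{e\lambda}$, so the $P_{e\lambda}$ are jointly nilpotent by Lemma \ref{lem:nilpotent}. Choose a nonzero $w\in E_x$ killed by all of them. The subspace $V_x\otimes w\subset W_x$ is invariant under each $\Theta_{e\lambda}$, which acts on it as $-B_{e\lambda}$. Hence the $B_{e\lambda}$ are jointly nilpotent too. Lemma \ref{lem:algebra} gives $B=0$, and $X$ is HKT by Proposition \ref{prop:bismut}.
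\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
By Theorem \ref{thm:rigid}, $X$ is HKT and each $P_{e\lambda}=-\frac12\theta(e\lambda)\Id_E$ is nilpotent. Hence $\theta=0$.
\end{proof}

\section{$\Sp(1)$-symmetries for Half-forms and $(p,*)$-forms}
\label{sec:other}

From now on the connection on $E$ is unitary again. We apply Section \ref{sec:dirac} to the bundles $E\otimes\mathsf K^{1/2}$ and $\bigwedge^pV^*\otimes E$.

\subsection{The proof of Theorem \ref{thm:table}}
\quad\par
Give $M=\bigwedge^pV^*$ the Obata connection. A vector $\lambda$ over $\zeta$ identifies $M$ with the bundle of $(p,0)$-forms. The map $\beta\otimes\gamma\mapsto\beta\wedge\gamma$ then gives a unitary isomorphism
\begin{equation}\label{eq:pforms}
\Omega^{0,*}_{J_\zeta}(X,M\otimes E)\cong\Omega^{p,*}_{J_\zeta}(X,E),
\end{equation}
which respects $\dbar_{J_\zeta}$ and hence $\D_{J_\zeta}$. For $\beta$ of type $(0,*)$ and $\gamma$ of type $(p,0)$ we have
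\[
\chi_\zeta(\eta)(\beta\wedge\gamma)=\chi_\zeta(\eta)\beta\wedge\rho(\eta)\gamma.
\]
If we use $\lambda$ at $\zeta$ and $\eta\lambda$ at $\eta\cdot\zeta$, then $\gamma\mapsto\rho(\eta)\gamma$ is the identity of $M$. So \eqref{eq:pforms} also respects $\chi$.

Let $A^{(p)}$ be the Lie algebra action of $A$ on $M$. For the bundle $M\otimes E$ we have $\Psi=A^{(p)}\otimes\Id_E$. When $X$ is HKT, $\theta=-\tr A$, and so
\begin{equation}\label{eq:Pp}
P=P^{(p)}\otimes\Id_E,\qquad P^{(p)}=A^{(p)}+\tfrac12(\tr A)\Id_M.
\end{equation}
This tensor need not be scalar. We use curvature to show that its nilpotency implies its vanishing.

\begin{lemma}\label{lem:pforms}
Let $X$ be compact. If the operators $\D^2_{J_\zeta}$ on $\Omega^{p,*}_{J_\zeta}(X,E)$ are pairwise gauge equivalent for $\zeta$ in a nonempty open set, then $X$ is HKT and $P^{(p)}=0$.
\end{lemma}

\begin{proof}
Write $P$ for $P^{(p)}$. By Theorem \ref{thm:rigid} applied to $M\otimes E$, $X$ is HKT and the $P_{e\lambda}$ are jointly nilpotent at each point for each $\lambda$. As $B=0$, the connection \eqref{eq:W} for $\xi\in\Sph$ is the tensor product of a fixed unitary connection on $G=\bigwedge V\otimes E$ and the unitary connection $\nabla^0_u+\ii P_{J_\xi u}$ on $M$. Let $R^G$ and $R^\xi$ be their curvatures. The second connection has the same $(0,1)$-part for $J_\xi$ as $\nabla^0+P=\Ob+\frac12\tr A$. So it is the Chern connection of the $J_\xi$-holomorphic bundle $M\otimes\mathsf K^{-1/2}$, and $R^\xi$ has type $(1,1)$ for $J_\xi$.

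Fix $\zeta\in\Sph$ and two vectors $y,z$ of type $(1,0)$ for $J_\zeta$. For a unitary connection with curvature $R$, the numbers
\[
\tr R(y,z)\qquad\text{and}\qquad\|R(y,z)\|^2=-\tr\big(R(y,z)R(\bar y,\bar z)\big)
\]
are gauge invariant. By Lemma \ref{lem:quadric}, the trace and the norm of $R^G(y,z)\otimes\Id+\Id\otimes R^\xi(y,z)$ are therefore independent of $\xi\in\Sph$. The second summand vanishes for $\xi=\zeta$. Comparing traces gives $\tr R^\xi(y,z)=0$, so the two summands are orthogonal. Comparing norms then gives $R^\xi(y,z)=0$. Taking adjoints also gives $R^\xi(\bar y,\bar z)=0$. Thus every $R^\xi$ has type $(1,1)$ for every $J_\zeta$.

Let $\Lambda_\zeta$ denote contraction with $\omega_\zeta$. If $\zeta'\perp\zeta$, then $J_{\zeta'}$ preserves $R^\xi$ and changes the sign of $\omega_\zeta$. Hence $\Lambda_\zeta R^\xi=0$. Put $\kappa(u,v)=[P_u,P_v]$, and let $R^0$ be the curvature of $\nabla^0$ on $M$. Then
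\[
\tfrac12(R^\xi+R^{-\xi})=R^0-\kappa(J_\xi\cdot,J_\xi\cdot).
\]
Apply $\Lambda_\zeta$, first with $\xi=\zeta$ and then with $\xi\perp\zeta$. We get $\Lambda_\zeta R^0=\Lambda_\zeta\kappa$ and $\Lambda_\zeta R^0=-\Lambda_\zeta\kappa$. So $\Lambda_\zeta\kappa=0$, that is,
\[
\sum_k[P_{z_k},P_{z_k}^*]=0.
\]
At a given point, let $Z$ be the common kernel of the $P_{z_k}$. For $w\in Z$ the last identity gives $\sum_k\|P^*_{z_k}w\|^2=0$. So all $P_{z_k}$ have image in $Z^\perp$, and joint nilpotency forces $Z^\perp=0$. Hence $P_{z_k}=0$ and $P_{\bar z_k}=P_{z_k}^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:table}]
For $E\otimes\mathsf K^{1/2}$, Proposition \ref{prop:bismut} gives
\[
P=-\tfrac12(\tr A+\theta)\Id=\tfrac12(\tr B)\Id,
\]
which vanishes when $X$ is HKT. So the first row follows from Proposition \ref{prop:exist} and Theorem \ref{thm:rigid}.

For the other rows we use \eqref{eq:pforms}, Proposition \ref{prop:exist} and Lemma \ref{lem:pforms}. It remains to show that the condition in the table is equivalent to
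\begin{equation}\label{eq:condition}
B=0\quad\text{and}\quad P^{(p)}=0.
\end{equation}
For a real vector $u$, the endomorphism $A_u$ of $V$ is Hermitian. Let $b_1,\dots,b_{2n}$ be its eigenvalues. By \eqref{eq:Pp}, $P^{(p)}_u=0$ if and only if
\[
\sum_{i\in\mathcal I}b_i=\tfrac12\sum_{i=1}^{2n}b_i\qquad\text{for all }\mathcal I\subset\{1,\dots,2n\}\text{ with }|\mathcal I|=p.
\]

For $p=0$ or $p=2n$ this says $\tr A_u=0$. By Proposition \ref{prop:bismut}, \eqref{eq:condition} then means that $X$ is balanced HKT.

For $0<p<2n$, the condition $P^{(p)}=0$ says that $A=b\Id_V$ for a $1$-form $b$ with $(p-n)b=0$. When $A=b\Id_V$, the $3$-form $(e,f,h)\mapsto\varepsilon(B_{e\lambda}f,h)$ is the wedge product of $e\mapsto b(e\lambda)$ with $\varepsilon$. If $n\geq2$, wedge product with $\varepsilon$ is injective on $V^*$. So \eqref{eq:condition} is equivalent to $A=0$, that is, to $X$ being hyperK\"ahler.

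Finally let $n=p=1$. Then $V$ has rank $2$, so $B=0$ and the skew form $\varepsilon(A_u\cdot,\cdot)$ is a multiple of $\varepsilon$. Thus $A$ is scalar and \eqref{eq:condition} always holds.
\end{proof}

\subsection{Remarks on the hypotheses}
\quad\par

\begin{remark}
Theorem \ref{thm:main} (2) fails without compactness. Take $X=\mathbb H$ with $g=\exp(x_0)|dx|^2$ and the trivial line bundle. Then $B=0$ and $\theta=dx_0\neq0$. The form $u\mapsto P_{J_\zeta u}$ has constant coefficients, so it equals $d\phi_\zeta$ for a real linear function $\phi_\zeta$. By \eqref{eq:formula} and the proof of Proposition \ref{prop:exist}, the maps $\exp\big(\ii(\phi_\zeta-\phi_{\eta\cdot\zeta})\big)\chi_\zeta(\eta)$ intertwine the Dirac operators, although $X$ is not balanced.
\end{remark}

\begin{remark}
Gauge equivalence cannot be weakened to unitary equivalence of operators on Hilbert spaces. Let $X=(\mathbb H\setminus\{0\})/(x\sim2x)$ be the Hopf surface, with $g=|dx|^2/|x|^2$ and $J_\zeta$ given by left multiplication. The isometry $x\mapsto\eta x$ carries $J_\zeta$ to $J_{\eta\cdot\zeta}$. So for the trivial line bundle the operators $\D_{J_\zeta}$ on $(0,*)$-forms are unitarily equivalent. But $\theta=-d\log|x|^2\neq0$.
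\end{remark}

\begin{remark}\label{rem:family}
The maps $\chi_\zeta(\eta)$ must be allowed to depend on $\zeta$, even for Laplacians. Let $X$ be hyperK\"ahler and $\tfrac{\ii}{2\pi}F_E=\omega_J\Id_E$, as in \cite{LeuYau2024}. Suppose that a single action of $\Sp(1)$ on $\Omega^*(X,E)$ carried $\Omega^{0,*}_{J_\zeta}(X,E)$ to $\Omega^{0,*}_{J_{\eta\cdot\zeta}}(X,E)$ and intertwined the Laplacians, for all $\zeta$ at once. It would preserve
\[
\Omega^0(X,E)=\Omega^{0,*}_{J_\zeta}(X,E)\cap\Omega^{0,*}_{J_{-\zeta}}(X,E).
\]
For $s\in\Omega^0(X,E)$, the component of $\D^2_{J_\zeta}s$ of positive degree is $2F_E^{0,2}s$, with the type taken for $J_\zeta$. So $\D_J^2$ preserves $\Omega^0(X,E)$ and $\D_I^2$ does not, which is a contradiction.
\end{remark}

\end{document}
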